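\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\kk}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title[Symplectic periods of unitary representations]
{A short construction of symplectic periods for unitary
representations of $GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Offen and Sayag proved that a product of Speh representations
$U(\delta,2m)$, and of the complementary series built from them, has
a non-zero linear form invariant under the $p$-adic symplectic group.
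We give a short local proof. The form is built two segments at a
time, by an integral over a compact group. The proof uses no
automorphic forms, no description of the kernel of a standard module,
and no continuation of integrals over an open orbit.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and put $G_n=GL_n(F)$, with $G_0$ the
trivial group. Write $w_n \in G_n$ for the matrix with ones on the
anti-diagonal and zeros elsewhere, and let
$$
    H_{2n}=\{g \in G_{2n} : {}^tg\,\epsilon\, g=\epsilon\},
    \qquad
    \epsilon=\begin{pmatrix} & w_n \\ -w_n & \end{pmatrix}.
$$
We write $G=G_{2n}$ and $H=H_{2n}$ when $n$ is understood. All
representations are smooth and complex.

\begin{definition}
A \emph{period} on a representation of $G_{2n}$ is an
$H_{2n}$-invariant linear form. The representation is
\emph{distinguished} if it has a non-zero period.
\end{definition}

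The subject of this note is the theorem of Offen and Sayag
\cite[Theorem 1]{OS} that a certain family of irreducible unitary
representations of $G$ is distinguished. It is the symplectic case of
the existence of Klyachko models for unitary representations, a
question raised over $p$-adic fields by Heumos and Rallis \cite{HR}.

Two proofs are known to us. Both treat Speh representations first and
their products afterwards. In \cite{OS} a Speh representation is
realized as a local component of a residual automorphic
representation, and its period comes from a global one. Products are
handled by estimating an integral over an open orbit and continuing it
meromorphically. This step is also covered by a general theorem of
Blanc and Delorme \cite{BD}.

The second proof, due to Mitra, Offen and Sayag \cite{MOS}, is local
and is the work closest to ours. It is part of their classification of
distinguished ladder representations. It combines the theorem of Lapid
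and M\'inguez \cite{LM} on the maximal submodule of the standard
module of a ladder, the analysis of $H$-orbits on all flag varieties
of $G$, a combinatorial theorem on sets of segments, and again
\cite{BD}. Sharma and Verma \cite{SV} follow the same plan over a
quaternion algebra.

The proof below needs none of these ingredients, except for the orbits
of $H$ on Grassmannians. The only result about distinction that we
quote is that cuspidal representations are not distinguished.

\section{Main Results}

Let $\nu=|\det|$ on every $G_n$, and let $\times$ denote normalized
parabolic induction. If $\delta$ is irreducible and square integrable,
the Speh representation $U(\delta,N)$ is the unique irreducible
quotient of
$$
    \nu^{\frac{N-1}2}\delta \times \nu^{\frac{N-3}2}\delta \times
    \cdots \times \nu^{\frac{1-N}2}\delta .
$$
Put $\pi(\tau,\alpha)=\nu^\alpha\tau \times \nu^{-\alpha}\tau$. By
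Tadi\'c \cite{T}, the irreducible unitary representations of the
groups $G_n$ are the products of representations $U(\delta,N)$ and
$\pi(U(\delta,N),\alpha)$ with $-\frac12<\alpha<\frac12$. The theorem
concerns the products in which every $N$ is even.

\begin{theorem}[Offen--Sayag]\label{main}
Let $\pi=\sigma_1 \times \cdots \times \sigma_u$, where each
$\sigma_i$ is either $U(\delta_i,2m_i)$ or
$\pi(U(\delta_i,2m_i),\alpha_i)$ with $-\frac12<\alpha_i<\frac12$.
Then $\pi$ is distinguished.
\end{theorem}

As in \cite{OS}, we obtain the same conclusion for products of
arbitrary twists of the $U(\delta_i,2m_i)$. This is
Proposition~\ref{products}.

The idea is as follows. Let $U_N$ be a twisted Speh representation
with segments $\Delta_1,\dots,\Delta_N$, where
$\Delta_{i+1}=\nu\Delta_i$. In place of its standard module we use the
smaller representation in the middle of the diagram
\begin{equation}\label{diagram}
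    U_N \ \twoheadleftarrow\ \Delta_N \times U_{N-1}
    \ \hookrightarrow\ \Delta_N \times U_{N-2} \times \Delta_{N-1}.
\end{equation}
A non-zero period on $U_{N-2}$ gives one on the right-hand term, by
integration over the closed orbit, and this period stays non-zero on
the middle term. It descends to $U_N$ because every composition factor
of the kernel is a quotient of a product ending in the highest
cuspidal representation of its support, and no such product is
distinguished. The same induction handles products of Speh
representations, once an intertwining operator has moved $\Delta_N$ to
the front.

Several of the devices are borrowed. For $N=2$, the plan of
constructing a period and showing that the kernel has none is that of
\cite[Theorem 11.1]{HR}, and it also underlies \cite{MOS}. A closed
orbit integral composed with an intertwining operator appears in
\cite[\S3]{OS}, and the leading term of a family of periods is used in
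\cite{HR,OS}. Lemmas \ref{first} and \ref{kernel} are weak forms of
facts that follow from \cite{KL,LM}. We prove them directly, in the
manner of the cuspidal derivatives of Jantzen \cite{J} and M\'inguez
\cite{M}. What we add is the induction \eqref{diagram}, and the
observation that these weak forms suffice for it, products included.

We now state the standard results that will be used. The
\emph{support} of a representation of finite length is the union of
the cuspidal supports of its composition factors. For a representation
$\pi$ of $G_n$, let $r(\pi)$ be the sum of its normalized Jacquet
modules $r_{k,n-k}(\pi)$, $0 \le k \le n$. Given an irreducible
cuspidal $\rho$, not necessarily unitary, put $\rho_x=\nu^x\rho$ and
call $\{\rho_x : x \in \zz\}$ a \emph{line}. For integers $a \le b$
the \emph{segment} $[a,b]$, with \emph{end} $b$, is the unique
irreducible subrepresentation of
$\rho_b \times \rho_{b-1} \times \cdots \times \rho_a$. The symbol
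$[b+1,b]$ stands for the trivial representation of $G_0$. Every
irreducible square integrable representation is a segment for some
$\rho$ \cite[9.3]{Z}.

\begin{enumerate}
\item[(A)] (Geometric lemma, \cite[2.12]{BZ2}.) Counted with
multiplicity, the composition factors of $r(\pi_1 \times \pi_2)$ are
those of the representations
$(\alpha_1 \times \alpha_2) \otimes (\beta_1 \times \beta_2)$, where
$\alpha_i \otimes \beta_i$ runs over the composition factors of
$r(\pi_i)$.

\item[(B)] (\cite[\S9]{Z}, \cite{R}.) We have
$r([a,b])=\bigoplus_{c=a-1}^{b}[c+1,b] \otimes [a,c]$. If one of two
segments contains the other, or if their union is not an interval of
integers, then their product is irreducible and independent of the
order. The irreducible representation $[a,b+1] \times [a+1,b]$ is a
composition factor of $[a,b] \times [a+1,b+1]$.

\item[(C)] (Langlands classification, \cite{R}.) If the segments
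$\Gamma_1,\dots,\Gamma_k$ have non-decreasing ends, then
$\Gamma_1 \times \cdots \times \Gamma_k$ has a unique irreducible
subrepresentation. It is also the unique irreducible quotient of
$\Gamma_k \times \cdots \times \Gamma_1$. This gives a bijection
between multisets of segments and irreducible representations
supported on the line of $\rho$.

\item[(D)] (Gelfand--Kazhdan, \cite[7.3]{BZ1}.) Put
$g^*=w_k{}^tg^{-1}w_k$ for $g \in G_k$. If $\tau$ is irreducible, then
$g \mapsto \tau(g^*)$ is isomorphic to the contragredient of $\tau$.
Consequently an irreducible subrepresentation of a product
$\tau_1 \times \cdots \times \tau_k$ of irreducible representations is
a quotient of $\tau_k \times \cdots \times \tau_1$.

\item[(E)] (\cite[\S8]{Z}.) A product of irreducible representations
supported on pairwise distinct lines is irreducible.

\item[(F)] (\cite[Theorem 3.2.2]{HR}.) An irreducible cuspidal
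representation is generic, and therefore is not distinguished.
\end{enumerate}
In \S\ref{sec:products} we also use the rationality of the standard
intertwining operators.

\section{Periods on Speh representations}\label{sec:speh}

Fix $\rho$ and an integer $e \ge 0$, and put $\Delta_i=[i-e,i]$. Let
$U_N$ be the irreducible subrepresentation of
$\Delta_1 \times \cdots \times \Delta_N$, and let $U_0$ be the trivial
representation of $G_0$. Every $\nu^\alpha U(\delta,N)$ with
$\alpha \in \cc$ is of this form, for suitable $\rho$ and $e$. For
$N \ge 1$, fact (C) gives an embedding and an exact sequence
\begin{gather}
    U_N \hookrightarrow U_{N-1} \times \Delta_N, \label{emb}\\
    0 \to \kk_N \to \Delta_N \times U_{N-1} \to U_N \to 0.
    \label{seq}
\end{gather}
The second line defines $\kk_N$.

\begin{proposition}\label{speh}
If $N$ is even, then $U_N$ is distinguished.
\end{proposition}

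The proof takes two lemmas on orbits and two on Jacquet modules.

Let $V=F^{2n}$, with the symplectic form $\epsilon$. A product
$\pi_1 \times \pi_2$ is a space of sections over the Grassmannian of
subspaces $W \subseteq V$ of a fixed dimension. By Witt's theorem the
$H$-orbit of $W$ is determined by $\dim(W \cap W^\perp)$. Let $P_W$
and $H_W$ be the stabilizers of $W$ in $G$ and in $H$. They act on
$\pi_1 \otimes \pi_2$ through $GL(W) \times GL(V/W)$. We write
$\delta_{P_W}$ and $\delta_{H_W}$ for their modulus functions.

By Mackey theory (\cite[\S2]{BZ1}, \cite[5.2]{BZ2}), the restriction
of $\pi_1 \times \pi_2$ to $H$ has a finite filtration with one graded
piece for each orbit. The piece of a closed orbit is a quotient,
obtained by restricting sections. Integration over the orbit
identifies the periods on the piece of $W$ with the linear forms
$\lambda$ on $\pi_1 \otimes \pi_2$ such that
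\begin{equation}\label{mackey}
    \delta_{P_W}^{1/2}(h)\,\lambda \circ (\pi_1 \otimes \pi_2)(h)
    =\delta_{H_W}(h)\,\lambda, \qquad h \in H_W.
\end{equation}

Let $Q$ be the standard parabolic subgroup of $G$ of type
$(k,2n-2k,k)$. Then $Q_H=Q \cap H$ is a parabolic subgroup of $H$. Its
Levi subgroup consists of the elements $p=\diag(g,h,g^*)$ with
$g \in G_k$ and $h \in H_{2n-2k}$, and
\begin{equation}\label{modulus}
    \delta_{Q_H}(p)=\nu(g)^{2n-k+1}=\nu(g)\,\delta_Q^{1/2}(p).
\end{equation}
Let $\tau$ be an irreducible representation of $G_k$. By (D) we may
fix a non-zero bilinear form $B$ on the space of $\tau$ with
$B(\tau(g)v,\tau(g^*)v')=B(v,v')$. Given a period $\ell$ on a
representation $Z$ of $G_{2n-2k}$, define a form on
$\nu\tau \otimes Z \otimes \tau$ by
$\lambda_\ell(v \otimes z \otimes v')=B(v,v')\ell(z)$, and put
\begin{equation}\label{closed}
    J_\ell(f)=\int_{K \cap H}\lambda_\ell(f(h))\,dh,
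    \qquad f \in \nu\tau \times Z \times \tau.
\end{equation}
Here $K$ is the standard maximal compact subgroup of $G$. By
\eqref{modulus}, the function $h \mapsto \lambda_\ell(f(h))$ on $H$
transforms on the left under $Q_H$ by $\delta_{Q_H}$. Thus
\eqref{closed} is the invariant integral over $Q_H \bs H$, and
$J_\ell$ is a period.

\begin{lemma}\label{exist}
Suppose that $Z$ is irreducible and $\ell \ne 0$. If $\Sigma$ is a
non-zero subrepresentation of $Z \times \tau$, then $J_\ell$ is
non-zero on $\nu\tau \times \Sigma$.
\end{lemma}

\begin{proof}
Let $\ev:\Sigma \to Z \otimes \tau$ be evaluation at the identity. Its
image is non-zero and stable under $G_{2n-2k} \times G_k$, so $\ev$ is
onto. Hence $\lambda=\lambda_\ell \circ (\id \otimes \ev)$ is a
non-zero form on $\nu\tau \otimes \Sigma$. Let $W$ be spanned by the
first $k$ basis vectors. It is isotropic, so $H_W=Q_H$ and the orbit
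of $W$ is closed. By \eqref{modulus} the form $\lambda$ satisfies
\eqref{mackey}. The restriction of $J_\ell$ to
$\nu\tau \times \Sigma$ is the corresponding period on the quotient
attached to this orbit, so it is non-zero.
\end{proof}

\begin{lemma}\label{vanish}
Let $\Xi$ have finite length and let $\tau$ be irreducible and
cuspidal. If $\Xi \times \tau$ is distinguished, then $\nu\tau$ lies
in the support of $\Xi$.
\end{lemma}

\begin{proof}
For some $W$ there is a non-zero form $\lambda$ on $\Xi \otimes \tau$
satisfying \eqref{mackey}. Put $R=W \cap W^\perp$ and $k=\dim R$, so
that $R \subseteq W \subseteq R^\perp$. The group $H_W$ contains the
unipotent radical of the stabilizer of $R$ in $H$. The image of this
radical in $GL(W) \times GL(V/W)$ is
$$
    \Hom(W/R,R) \times \Hom(V/R^\perp,R^\perp/W),
$$
the product of the unipotent radicals of the stabilizers of
$R \subseteq W$ and of $R^\perp/W \subseteq V/W$. Therefore $\lambda$
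factors through the corresponding Jacquet modules of $\Xi$ and $\tau$.
Since $\tau$ is cuspidal, either $R=0$ or $W=R^\perp$.

If $R=0$, then $H_W=Sp(W) \times Sp(W^\perp)$ and $\tau$ is
distinguished, contrary to (F). So $W=R^\perp$, and after conjugation
in $H$ we have $H_W=Q_H$. By \eqref{mackey} and \eqref{modulus},
$\lambda$ is a form on $r_{k,2n-2k}(\Xi) \otimes \tau$ that transforms
by $\nu(g)$ under $\diag(g,1,g^*)$. For some composition factor
$\alpha \otimes \beta$ of $r_{k,2n-2k}(\Xi)$ there is then a non-zero
form on $\alpha \otimes \tau$ that transforms by $\nu(g)$ under
$(g,g^*)$. By (D), $\alpha \simeq \nu\tau$.
\end{proof}

We turn to the kernel $\kk_N$. For $\pi$ of finite length supported on
the line of $\rho$, let $S(\pi)$ be the set of integers $j$ such that
$r(\pi)$ has a composition factor $\rho_j \otimes \beta$. By
exactness, $S(\pi') \subseteq S(\pi)$ for every subquotient $\pi'$ of
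$\pi$. By (A) and (B),
$$
    S(\pi_1 \times \pi_2)=S(\pi_1) \cup S(\pi_2),
    \qquad S([a,b])=\{b\}.
$$

\begin{lemma}\label{first}
We have $S(U_N) \subseteq \{1\}$.
\end{lemma}

\begin{proof}
Clearly $S(U_N) \subseteq \{1,\dots,N\}$. By (A) and (B),
$r(\Delta_1 \times \Delta_2)$ has exactly one composition factor of
the form $\rho_2 \otimes \beta$, namely
$\rho_2 \otimes (\Delta_1 \times [2-e,1])$. It must belong to the
Jacquet module of $[1-e,2] \times [2-e,1]$. This is a composition
factor of $\Delta_1 \times \Delta_2$ by (B), and it differs from $U_2$
by (C). Hence $2 \notin S(U_2)$. For $2 \le j \le N$, fact (C) embeds
$U_N$ in
$$
    \Delta_1 \times \cdots \times \Delta_{j-2} \times \nu^{j-2}U_2
    \times \Delta_{j+1} \times \cdots \times \Delta_N,
$$
and so $j \notin S(U_N)$.
\end{proof}

\begin{lemma}\label{kernel}
Every composition factor $\kappa$ of $\kk_N$ is a quotient of
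$\Xi \times \rho_N$, where $\Xi$ is a product of segments with ends
less than $N$.
\end{lemma}

\begin{proof}
Put $X=\Delta_N \times U_{N-1}$. Embed $\kappa$ in
$\Gamma_1 \times \cdots \times \Gamma_k$ as in (C). The cuspidal
support of $\kappa$ lies between $\rho_{1-e}$ and $\rho_N$, and it
contains $\rho_N$ exactly once. So $\Gamma_k$ ends at $N$ and the
other segments end earlier.

We first show that $\Gamma_k$ is strictly longer than $\Delta_N$. By
Frobenius reciprocity, $r(\kappa)$ has a composition factor
$\alpha \otimes \Gamma_k$. Since $\rho_N$ is not in the support of
$U_{N-1}$, (A) and (B) show that it occurs in
$\alpha \otimes (\Delta_N \times \beta)$, for some composition factor
$\alpha \otimes \beta$ of $r(U_{N-1})$. Thus $\Gamma_k$ is at least as
long as $\Delta_N$. If the lengths are equal, then $\beta$ is a
representation of $G_0$, and
$\alpha \otimes \Gamma_k=U_{N-1} \otimes \Delta_N$ occurs just once in
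$r(X)$. But it occurs in $r(U_N)$ by \eqref{emb}, so it cannot occur
in $r(\kk_N)$. This proves the assertion.

Among the $\Gamma_i$ that are strictly longer than $\Delta_N$, choose
$\Gamma=[a,j]$ with $j$ minimal. Then $j>a+e \ge 1$. We may place
$\Gamma$ first among the segments ending at $j$. By minimality, a
segment $\Gamma_i$ ending at $j-1$ begins at or after $j-1-e \ge a$.
It is therefore contained in $\Gamma$, and by (B) we can move $\Gamma$
to the left of all such segments. Next,
$\Gamma \hookrightarrow \rho_j \times [a,j-1]$, and by (B) we can move
$\rho_j$ to the left of all segments ending at or before $j-2$. Hence
$\kappa \hookrightarrow \rho_j \times \Xi'$ for a product of segments
$\Xi'$. By Lemma \ref{first},
$$
    j \in S(\kappa) \subseteq S(X) \subseteq \{1,N\}.
$$
As $j>1$, we get $j=N$, and all segments of $\Xi'$ end before $N$.
The lemma now follows from (D).
\end{proof}

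\begin{proof}[Proof of Proposition \ref{speh}]
The case $N=0$ is trivial. Suppose that $U_{N-2}$ is distinguished. By
\eqref{emb} we may apply Lemma \ref{exist} with $Z=U_{N-2}$,
$\tau=\Delta_{N-1}$ and $\Sigma=U_{N-1}$. It gives a non-zero period
on $\Delta_N \times U_{N-1}$. By Lemmas \ref{kernel} and \ref{vanish},
no composition factor of $\kk_N$ is distinguished. So the period
vanishes on $\kk_N$ and descends to $U_N$.
\end{proof}

\begin{remark}
The standard module $\Delta_N \times \cdots \times \Delta_1$ can have
distinguished composition factors other than $U_N$. This is the
obstacle to a local proof noted in \cite[Remark 1]{OS}. For $N=4$ and
$e=1$, one such factor is the Speh representation with segments
$[0,3]$ and $[1,4]$. The argument above shows that these factors
disappear on passing to the quotient $\Delta_N \times U_{N-1}$.
\end{remark}

\section{Periods on products}\label{sec:products}

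Let $\pi_i=\nu^{\alpha_i}U(\delta_i,2m_i)$ for $i=1,\dots,t$, where
the $\alpha_i$ are arbitrary complex numbers.

\begin{proposition}\label{products}
The representation $\pi_1 \times \cdots \times \pi_t$ is
distinguished.
\end{proposition}

We repeat the induction of \S\ref{sec:speh} in a one-parameter family.
Fix pairwise distinct integers $c_1,\dots,c_t$ and put
$$
    \Pi_s=\nu^{c_1s}\pi_1 \times \cdots \times \nu^{c_ts}\pi_t,
    \qquad s \in \cc.
$$
Call $s$ \emph{general} if the $t$ factors are supported on pairwise
distinct lines. All but countably many $s$ are general.

By restricting functions to $K$, we realize every induced family of
this kind on a space that does not depend on $s$. A family of linear
forms or operators $A_s$ is \emph{holomorphic} if, for every vector
$f$, the function $s \mapsto A_sf$ is entire and takes its values in a
finite dimensional space. Each group element acts by a holomorphic
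family, and holomorphic families can be composed and induced. A
holomorphic family that is not identically zero vanishes for only
countably many $s$.

For irreducible $\tau$ and $\tau'$ there is a holomorphic family of
intertwining operators
\begin{equation}\label{inter}
    \nu^s\tau \times \tau' \to \tau' \times \nu^s\tau
\end{equation}
that is not identically zero. Indeed, the standard intertwining
operator is a non-zero rational function of $q^{-s}$, where $q$ is the
order of the residue field \cite[\S IV.1]{W}, and we multiply it by
its denominator. By (E), the operator \eqref{inter} is an isomorphism
for all but countably many $s$.

\begin{lemma}\label{family}
There is a holomorphic family of periods $\ell_s$ on $\Pi_s$ that is
not identically zero.
\end{lemma}

\begin{proof}
We use induction on $m_1+\cdots+m_t$. The empty product is the trivial
representation of $G_0$, and for it there is nothing to prove. Since
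$\nu$ is trivial on $H$, we may twist and assume that $c_t=0$. Write
$\pi_t=U_N$, with $N=2m_t$, and $\Pi_s=Y_s \times U_N$.

The induction hypothesis gives a holomorphic family of periods
$\ell'_s$ on $Z_s=Y_s \times U_{N-2}$ that is not identically zero. By
\eqref{emb},
$$
    Y_s \times U_{N-1} \subseteq Z_s \times \Delta_{N-1}.
$$
Take $\tau=\Delta_{N-1}$ in \eqref{closed}, and let $J_s$ be the
restriction of $J_{\ell'_s}$ to $\Delta_N \times Y_s \times U_{N-1}$.
For a fixed vector the integral \eqref{closed} is a finite sum, so the
family $J_s$ is holomorphic. For general $s$ the representation $Z_s$
is irreducible by (E). Lemma \ref{exist} therefore shows that
$J_s \ne 0$ for all but countably many $s$.

Since $c_i \ne 0$ for $i<t$, we can use \eqref{inter} to move
$\Delta_N$ past each factor of $Y_s$. This gives a holomorphic family
of intertwining operators
$$
    M_s: Y_s \times \Delta_N \times U_{N-1} \to
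    \Delta_N \times Y_s \times U_{N-1}
$$
which are isomorphisms for all but countably many $s$. Thus
$J_s \circ M_s$ is a holomorphic family of periods that is not
identically zero.

By \eqref{seq}, it remains to show that $J_s \circ M_s$ vanishes on
$Y_s \times \kk_N$. By Lemma \ref{kernel}, this representation has a
finite filtration whose graded pieces are quotients of representations
$(Y_s \times \Xi) \times \rho_N$, with $\rho_{N+1}$ outside the
support of $\Xi$. If $s$ is general, $\rho_{N+1}$ is also outside the
support of $Y_s$. In that case no graded piece is distinguished, by
Lemma \ref{vanish}, and the period vanishes on $Y_s \times \kk_N$. The
underlying subspace does not depend on $s$, so by continuity the
period vanishes on it for every $s$. Hence $J_s \circ M_s$ descends to
the required family on $Y_s \times U_N=\Pi_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{products}]
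Take $\ell_s$ as in Lemma \ref{family}. Let $d$ be the least order of
vanishing at $s=0$ of the entire functions $s \mapsto \ell_s(f)$. Then
$s^{-d}\ell_s$ extends to a holomorphic family, and its value $\ell$
at $s=0$ is non-zero. For $h \in H$, let $s$ tend to $0$ in the
identity
$$
    s^{-d}\ell_s(\Pi_s(h)f)=s^{-d}\ell_s(f).
$$
We find that $\ell$ is a period on
$\Pi_0=\pi_1 \times \cdots \times \pi_t$.
\end{proof}

Each factor $\pi(U(\delta_i,2m_i),\alpha_i)$ in Theorem \ref{main} is
a product of two twists of $U(\delta_i,2m_i)$. The theorem is
therefore a special case of Proposition \ref{products}.

\end{document}
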